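\documentclass{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amssymb,mathrsfs,dsfont}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{SA}[theorem]{Standing Assumption}

\newcommand{\1}{\mathds{1}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
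\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\rho}{\varrho}
\allowdisplaybreaks

\begin{document}

\title[Extremality of strong Markov solutions with jumps]{Infinite variation and the extremality of strong Markov solutions with jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A solution to a semimartingale problem is extremal precisely when its initial \(\sigma\)-field is trivial and it has the martingale representation property. J.~Jacod and M.~Yor asked whether the strong Markov property forces extremality, also in several dimensions and with jumps. We show that for problems driven by jumps the answer is decided by the variation of the noise. Consider all problems on \(\bR^d\) with a bounded measurable drift and a measurable jump kernel that is comparable to a given isotropic unimodal L\'evy measure. All their strong Markov solutions are extremal if and only if this L\'evy measure has infinite variation. On the real line, the same equivalence holds for additive noise with a completely arbitrary L\'evy measure, and it also characterizes when all strong Markov solutions are strong solutions. Sufficiency needs neither uniqueness nor any regularity of the semigroup, and the method extends to degenerate kernels of measurable variable order. For necessity, given any noise of finite variation, we construct a Feller solution whose canonical filtration carries a non-constant continuous martingale.
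\end{abstract}

\maketitle

\section{Introduction}
A \emph{semimartingale problem} asks for the laws under which the coordinate process has prescribed characteristics. Its solutions form a convex set. The extreme points of this set are the solutions with a trivial initial \(\sigma\)-field and the \emph{representation property}: every local martingale is a sum of stochastic integrals w.r.t.\ the continuous martingale part and the compensated jump measure \cite[Theorem~III.4.29]{JS}. In a financial model, this means that the market contains no source of risk besides those displayed in its characteristics.

\smallskip
The usual way to establish the representation property is to prove uniqueness. For jump processes, the uniqueness theorems known to us need a modulus of continuity for the kernel or some special structure, see, e.g., \cite{Bass,BT,CMP,Jin}. Strong Markov solutions exist much more generally, by the selection method of N.~V.~Krylov \cite{Krylov,SV,Kuhn}. It is therefore natural to ask whether the strong Markov property can take the place of uniqueness.

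\smallskip
This question is due to J.~Jacod and M.~Yor \cite[Remark on p.~123]{JY}. They answered it affirmatively for Girsanov's equation and raised it for multidimensional problems with jumps; see also D.~W.~Stroock and M.~Yor \cite{SY}. The closest earlier work, and our starting point, is the paper \cite{CU} by D.~Criens and M.~Urusov. Extending a theorem of H.-J.~Engelbert and J.~Hess \cite{EH}, they proved that a one-dimensional regular diffusion semimartingale is extremal exactly when its scale function is locally absolutely continuous. This gave the first counterexample for the right-continuous filtration. What remains is to find out for which problems the answer is positive. Scale functions are not available for this purpose once there are jumps or several dimensions.

\smallskip
Our main results give a sharp answer for problems driven by jumps. Fix a L\'evy measure \(\Pi\) on \(\bR^d\) with a radially non-increasing density, and admit all bounded Borel drifts and all Borel jump kernels comparable to \(\Pi\). Then all strong Markov solutions are extremal if and only if
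\begin{equation}\label{eq: IV}
\int_{|z|\le1}|z|\,\Pi(dz)=\infty,
\end{equation}
see Theorem~\ref{theo: main}. The kernels need not be symmetric, and no scaling condition is imposed on \(\Pi\). For the scalar equation \(d\X_t=b(t,\X_t)dt+d\Z_t\), the same equivalence holds for \emph{every} L\'evy process \(\Z\) without Gaussian part. In that case \eqref{eq: IV} is also equivalent to all strong Markov solutions being adapted to \(\Z\), see Theorem~\ref{theo: line}.

\smallskip
The positive results come from a direct comparison of the variance of a claim with the variance carried by the jumps. No Harnack inequality, continuity estimate or density bound enters. On the negative side, it has been known since H.~Tanaka, M.~Tsuchiya and S.~Watanabe \cite{TTW} that stable noise of finite variation need not restore uniqueness. Tossing a coin at their branching point gives a non-extremal solution, but it violates Blumenthal's zero-one law. We construct solutions that depend continuously on the initial value and still contain a time-changed Brownian motion of which their characteristics show no trace.

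\smallskip
Section~\ref{sec: main} contains the statements and examples, and Section~\ref{sec: pf} the proofs.

\section{The Representation Property for Strong Markov Solutions with Jumps}\label{sec: main}

Let \(\Omega\triangleq D(\bR_+;\bR^d)\) be the Skorokhod space, \(\X\) its coordinate process and \(\mu\) the jump measure of \(\X\). We use the filtrations \(\cF^o_t\triangleq\sigma(\X_a,a\le t)\) and \(\cF_t\triangleq\bigcap_{a>t}\cF^o_a\). Martingales and predictability refer to \((\cF_t)\). The coefficients are a Borel function \(b\colon\bR_+\times\bR^d\to\bR^d\) and a Borel kernel \(K(t,x,dz)\) on \(\bR^d\setminus\{0\}\).

\begin{SA}
The function \(|b(t,x)|+\int(1\wedge|z|^2)K(t,x,dz)\) is bounded.
\end{SA}

\begin{definition}[Semimartingale problem]
We write \(\mathscr S(s,x)\) for the set of laws under which \(\X=x\) on \([0,s]\) and \(\X\) is a semimartingale whose characteristics, for the truncation \(z\1_{\{|z|\le1\}}\), are
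\[
\int_0^\cdot\1_{\{t>s\}}b(t,\X_t)\,dt,\qquad 0,\qquad \nu(dt,dz)\triangleq\1_{\{t>s\}}K(t,\X_{t-},dz)\,dt.
\]
\end{definition}

\begin{definition}[Strong Markov solution]
A \emph{strong Markov solution} for \((b,K)\) is a Borel family \(\P_{s,x}\in\mathscr S(s,x)\), \((s,x)\in\bR_+\times\bR^d\), with the following property. If \(T\ge s\), \(f\) is bounded and Borel and \(u(t,y)\triangleq\E_{t,y}[f(\X_T)]\), then
\begin{equation}\label{eq: SM}
\E_{s,x}[f(\X_T)\mid\cF^o_\tau]=u(\tau,\X_\tau)
\end{equation}
for all \((\cF^o_t)\)-stopping times \(s\le\tau\le T\). The solution is \emph{homogeneous} if \(\P_{s,x}\) is \(\P_{0,x}\) delayed by \(s\). It is \emph{Feller} if \((s,x)\mapsto\P_{s,x}\) is weakly continuous.
\end{definition}

Condition \eqref{eq: SM} is the weak form of the strong Markov property that selection theorems provide, and it is all that our positive results need. Our counterexamples are Feller. Approximating stopping times from above shows that they are strong Markov for \((\cF_t)\) as well.

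\begin{definition}[Representation property]
A law \(\P\in\mathscr S(s,x)\) has the \emph{representation property (RP)} if every local \(\P\)-martingale is of the form \(\M_0+W*(\mu-\nu)\) with \(W\in G_{\textup{loc}}(\mu)\).
\end{definition}

By \cite[Theorem~III.4.29]{JS}, \(\P\) is extremal in \(\mathscr S(s,x)\) if and only if it has the RP and \(\cF_0\) is \(\P\)-trivial. We say that a strong Markov solution has the RP, or is extremal, if all its members \(\P_{s,x}\) have this property. Under the RP, every continuous local martingale is constant.

\begin{example}[L\'evy-driven SDEs]\label{ex: SDE}
Let \(K=\Pi\) be a fixed L\'evy measure. Then \(\mathscr S(s,x)\) consists of the laws of the weak solutions to
\[
d\X_t=b(t,\X_t)\,dt+d\Z_t,\qquad \X_s=x,
\]
where \(\Z\) has the L\'evy triplet \((0,0,\Pi)\). The noise \(\Z=\X-x-\int_s^\cdot b(t,\X_t)dt\) is an \((\cF_t)\)-L\'evy process on \([s,\infty)\). A solution is called \emph{strong} if \(\X\) is adapted to the completed filtration of \(\Z\).
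\end{example}

We call \((b,K)\) \emph{\(\Pi\)-admissible} if \(K(t,x,dz)=\kappa(t,x,z)\Pi(dz)\) for a Borel function \(\kappa\) that is bounded and bounded away from zero. Here is the main result.

\begin{theorem}\label{theo: main}
Let \(d\ge1\) and let \(\Pi(dz)=j(|z|)dz\) be a L\'evy measure on \(\bR^d\) with non-increasing~\(j\). The following are equivalent:
\begin{enumerate}
\item[\textup{(a)}] For all \(\Pi\)-admissible coefficients, every strong Markov solution has the RP.
\item[\textup{(b)}] For all \(\Pi\)-admissible coefficients, every strong Markov solution is extremal.
\item[\textup{(c)}] For all bounded Borel \(b\), every Feller solution for \((b,\Pi)\) has the RP.
\item[\textup{(d)}] \(\Pi\) has infinite variation, i.e., \eqref{eq: IV} holds.
\end{enumerate}
For \(d\ge2\), the equivalence remains true if \textup{(a)--(c)} are restricted to time-independent coefficients and homogeneous solutions.
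\end{theorem}

For instance, let \(\Z\) be isotropic \(\alpha\)-stable with \(1\le\alpha<2\), and let \(b,\sigma,\sigma^{-1}\) be bounded and Borel. Then all strong Markov solutions to \(d\X_t=b(t,\X_t)dt+\sigma(t,\X_{t-})d\Z_t\) are extremal. The threshold lies strictly below the Cauchy process. If \(j(r)=r^{-d-1}|\log r|^{-\gamma}\) near zero, then (d) holds exactly for \(\gamma\le1\), although the drift dominates the noise at small scales for all \(\gamma>0\).

\smallskip
On the line and for additive noise, no assumption on \(\Pi\) is needed.

\begin{theorem}\label{theo: line}
Let \(\Pi\) be an arbitrary L\'evy measure on \(\bR\). The following are equivalent:
\begin{enumerate}
\item[\textup{(a)}] For all bounded Borel \(b\), every strong Markov solution for \((b,\Pi)\) has the RP.
\item[\textup{(b)}] For all bounded Borel \(b\), every strong Markov solution for \((b,\Pi)\) is extremal.
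\item[\textup{(c)}] For all bounded Borel \(b\), every strong Markov solution for \((b,\Pi)\) is strong.
\item[\textup{(d)}] \(\Pi\) has infinite variation.
\end{enumerate}
\end{theorem}

\begin{example}[Infinite variation does not imply uniqueness]
Put \(k_1\triangleq2\), \(k_{n+1}\triangleq k_n^3\) and \(\Pi\triangleq\sum_nk_n(\delta_{1/k_n}+\delta_{-1/k_n})\). This L\'evy measure has infinite variation. The jumps of size at least \(1/k_n\) contribute an integer to \(k_n\Z_t\). The other jumps contribute a martingale with variance at most \(4t/k_n\). By Doob's inequality, \(\Z\) a.s.\ stays in the Borel group
\[
H\triangleq\{y\colon\operatorname{dist}(k_ny,\bZ)\to0\},
\]
which is Lebesgue null by the Riemann--Lebesgue lemma. For \(b(t,y)\triangleq\1_H(y-t)\), both \(\Z_t\) and \(\Z_t+t\) solve the SDE from \((0,0)\). Thus Theorem~\ref{theo: line} cannot be derived from well-posedness.
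\end{example}

Both directions of Theorem~\ref{theo: main} follow from more general statements. To formulate the first one, we recall the function of W.~E.~Pruitt \cite{Pruitt},
\[
\Phi(t,x,r)\triangleq\frac1r\Big|b(t,x)-\int_{r<|z|\le1}z\,K(t,x,dz)\Big|+\int\Big(1\wedge\frac{|z|^2}{r^2}\Big)K(t,x,dz),\qquad0<r\le1.
\]
It measures the rate at which the process leaves a ball of radius \(r\). For \(r\in(0,1]\), let \(\mathsf U_r\) be the uniform distribution on a ball \(B(z_r,r)\), where \(r\mapsto z_r\in\bR^d\) is any Borel map.

\begin{theorem}\label{theo: criterion}
Let \((\P_{s,x})\) be a strong Markov solution for \((b,K)\). Suppose that there is a Radon measure \(w\) on \((0,1]\) of infinite total mass such that, for all \((t,x)\),
\begin{equation}\label{eq: test}
K(t,x,dz)\ge\int_{(0,1]}\Psi(x,r)\,\mathsf U_r(dz)\,w(dr),
\end{equation}
where one of the following holds:
\begin{enumerate}
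\item[\textup{(i)}] \(\Psi(x,r)=\Psi(r)\triangleq\sup_{t,y}\Phi(t,y,r)\).
\item[\textup{(ii)}] The coefficients do not depend on time, \(\Psi(x,r)=\Phi(x,r)\), the solution is homogeneous, and under each \(\P_{0,x}\) the paths a.s.\ have no intervals of constancy.
\end{enumerate}
Then the solution is extremal.
\end{theorem}

\begin{example}[Degenerate kernels of variable order]
Let \(b=0\) and
\[
K(x,dz)=\frac{\kappa(x,z)}{|z|^{d+\alpha(x)}}\,dz,\qquad \kappa(x,z)=\kappa(x,-z),\qquad a(x)\le\kappa(x,z)\le Ca(x).
\]
Here \(a\ge0\) is any bounded Borel function, and \(\alpha\) is any Borel function with values in a compact subset of \((0,2)\). As \(\Phi(x,r)\le C'a(x)r^{-\alpha(x)}\), condition \eqref{eq: test} holds with \(\Psi=\Phi\), \(z_r=0\) and \(w\) a small multiple of \(dr/r\). Hence every homogeneous strong Markov solution without intervals of constancy is extremal. The zero set of \(a\) is arbitrary. In particular, this covers the stable analogues of Girsanov's equation, which are ill-posed \cite{Zanzotto}. Some condition on intervals of constancy is to be expected under \eqref{eq: SM}, in view of the diffusion in \cite[Example~2.13]{SY}.
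\end{example}

The second statement supplies all our counterexamples.

\begin{theorem}\label{theo: counter}
Let \(\Pi\) be any L\'evy measure on \(\bR^d\) with \(\int(1\wedge|z_1|)\Pi(dz)<\infty\). There are a bounded Borel \(b\) and a Feller solution for \((b,\Pi)\) such that, under some \(\P_{0,x}\), there exists a non-constant continuous martingale. If \(d\ge2\) and also \(\int(1\wedge|z_2|)\Pi(dz)<\infty\), then \(b\) can be taken independent of time and the solution homogeneous.
\end{theorem}

The choice \(\Pi=0\) is allowed. So even an autonomous ordinary differential equation in the plane can have a Feller solution with a non-constant continuous martingale.

\begin{remark}[The two strong Markov properties]
D.~W.~Stroock and M.~Yor \cite[Remark~2.15]{SY} pointed out that it matters whether the strong Markov property refers to \((\cF^o_t)\) or to \((\cF_t)\). Under the hypotheses of our positive results it does not. Indeed, by Lemma~\ref{lem: basic} below, the c\`adl\`ag martingale \(\E_{s,x}[f(\X_T)\mid\cF_t]\) then equals \(u(t,\X_t)\) for all \(t\in[s,T]\). Therefore \eqref{eq: SM} extends to \((\cF_t)\), and Blumenthal's zero-one law holds automatically.
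\end{remark}

\begin{remark}[Scope]
We do not treat problems with a Gaussian part. For \(d\ge2\) and a general \(\Pi\), Theorem~\ref{theo: counter} shows that infinite variation in every direction is necessary, and Theorem~\ref{theo: criterion} gives a sufficient condition. We do not claim a characterization in that generality.
\end{remark}

\section{Proofs of the Main Results}\label{sec: pf}

We first reduce extremality to an inequality between variances. Then we prove Theorems \ref{theo: criterion} and~\ref{theo: counter}, and finally Theorems \ref{theo: main} and~\ref{theo: line}.

\subsection{Reduction to a variance inequality}\label{sec: red}
Fix a strong Markov solution and write \(\P=\P_{s,x}\). Let \(\cR\) be the closed subspace of \(L^2(\P)\) that consists of all \(c+H*(\mu-\nu)_\infty\), where \(c\in\bR\) and \(H\) is predictable with \(\E[H^2*\nu_\infty]<\infty\).

We say that a bounded random variable \(\xi\) has the \emph{value function} \(V\) if \(V=V(\omega,t,y)\) is a bounded predictable function and
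\[
\E[\xi\mid\cF^o_\tau]=V(\tau,\X_\tau)
\]
for all bounded \((\cF^o_t)\)-stopping times \(\tau\ge s\). For \(\xi=f(\X_T)\) we take \(V(t,y)=u(t,y)\) if \(t\le T\), and \(V(t,y)=\xi\) if \(t>T\). Given \(\xi\) and \(V\), let \(\M\) be the c\`adl\`ag version of \(\E[\xi\mid\cF_\cdot]\) and set
\[
W(t,z)\triangleq V(t,\X_{t-}+z)-V(t,\X_{t-}),\qquad\cE\triangleq\E[W^2*\nu_\infty].
\]

\begin{lemma}\label{lem: basic}
\begin{enumerate}
\item[\textup{(i)}] A.s., \(\M_{t-}=V(t,\X_{t-})\) for all \(t>s\).
\item[\textup{(ii)}] We have \(\cE<\infty\), and the orthogonal projection of \(\xi\) onto \(\cR\) is \(\E[\xi]+W*(\mu-\nu)_\infty\). In particular, \(\Var(\xi)\le\cE\) implies \(\xi\in\cR\).
\item[\textup{(iii)}] If \(f(\X_T)\in\cR\) for all \(T>s\) and all bounded Borel \(f\), then \(\P\) is extremal.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let \(\tau>s\) be a bounded predictable time. As \(\{\tau\le t\}\in\cF_{t-}\subset\cF^o_t\), it is an \((\cF^o_t)\)-stopping time, and \(\cF_{\tau-}\subset\cF^o_\tau\). Since \(\nu\) is absolutely continuous in time, \(\X_\tau=\X_{\tau-}\) a.s. Hence \(\M_{\tau-}=\E[\xi\mid\cF_{\tau-}]=V(\tau,\X_{\tau-})\), and the predictable section theorem gives the claim.

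(ii) Let \(H\) be bounded and predictable, and zero unless \(|z|>1/n\) and \(t\le n\). The successive times \(\tau\) with \(|\Delta\X_\tau|>1/n\) are \((\cF^o_t)\)-stopping times, and \(H(\tau,\Delta\X_\tau)\) is \(\cF^o_\tau\)-measurable. By (i), \(\E[\Delta\M_\tau\mid\cF^o_\tau]=W(\tau,\Delta\X_\tau)\) on \(\{\tau\le n\}\). Therefore,
\[
\E[\xi\,(H*(\mu-\nu)_\infty)]=\E\Big[\sum_t\Delta\M_t\,H(t,\Delta\X_t)\Big]=\E[(WH)*\nu_\infty].
\]
Taking truncations of \(W\) for \(H\) shows that \(\cE\le\E[\xi^2]\). The formula for the projection follows because such \(H\) are dense.

(iii) For \(s<t<T\), part (i) shows that \(f(\X_T)-u(t,\X_t)\) is a stochastic integral over \((t,T]\). It remains one after multiplication by a bounded \(\cF_t\)-measurable variable. By induction on \(n\), all products \(f_1(\X_{t_1})\cdots f_n(\X_{t_n})\) lie in \(\cR\). So \(\cR=L^2(\P)\). Thus \(\cF_0\) is trivial and all bounded martingales are representable, and \cite[Corollary~III.4.27, Theorem~III.4.29]{JS} apply.
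\end{proof}

\subsection{Proof of Theorem~\ref{theo: criterion}}
Finiteness of \(\cE\) forces \(V(t,\X_t)\) to be close to spatial averages of \(V(t,\cdot)\), as in the pointwise description of Sobolev functions by P.~Haj{\l}asz \cite{Hajlasz}. These averages can be predicted a short time in advance. We turn this observation into an energy equality, in the spirit of \cite{CET}. In the next lemma, \(C\) denotes absolute constants.

\begin{lemma}\label{lem: window}
Let \(r\in(0,1]\) and \(\epsilon\in(0,10^{-3})\). Let \(s\le\sigma\le\sigma'\) be bounded \((\cF^o_t)\)-stopping times with \(\int_\sigma^{\sigma'}\Phi(t,\X_t,r)dt\le\epsilon\). Let \(a\) be an \(\cF^o_\sigma\)-measurable random continuous function on \(\bR^d\), and let \(\gamma\ge0\) be a random variable such that, on \(\{\sigma<\sigma'\}\),
\begin{equation}\label{eq: anchor}
|V(\sigma',\X_{\sigma'})-a(y)|^2\le\gamma\quad\text{whenever }|y-\X_{\sigma'}|\le r/2.
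\end{equation}
Then \(\Sigma\triangleq\E[(V(\sigma',\X_{\sigma'})-V(\sigma,\X_\sigma))^2]\) satisfies
\[
(1-C\sqrt\epsilon)\,\Sigma\le(1+\sqrt\epsilon)\,\E[W^2*\nu_{\sigma'}-W^2*\nu_\sigma]+C\,\E[\gamma].
\]
\end{lemma}

\begin{proof}
Define \((\cF^o_t)\)-stopping times by \(\tau_0\triangleq\sigma\) and
\[
\tau_{i+1}\triangleq\sigma'\wedge\inf\{t>\tau_i\colon|\X_t-\X_{\tau_i}|\vee|\X_{t-}-\X_{\tau_i}|\ge r/8\}.
\]
They equal \(\sigma'\) for large \(i\). Put \(\cG_i\triangleq\cF^o_{\tau_i}\), \(m_i\triangleq V(\tau_i,\X_{\tau_i})=\E[\xi\mid\cG_i]\) and \(d_i\triangleq m_{i+1}-m_i\). Then \(\Sigma=\sum_i\E[d_i^2]\). Consider the events
\[
A_i\triangleq\Big\{\tau_i<\sigma',\ \sup_{\tau_i\le t\le\sigma'}|\X_t-\X_{\tau_i}|<r/8\Big\},\qquad B_i\triangleq\{\tau_i<\sigma',\ |\Delta\X_{\tau_{i+1}}|>r/8\}.
\]
On \(A_i\) we have \(\tau_{i+1}=\sigma'\), so the \(A_i\) are disjoint.

On \((\tau_i,\sigma']\), split \(\X\) into the jumps larger than \(r\), the compensated remaining jumps and a drift. Given \(\cG_i\), a large jump has probability at most \(\epsilon\), the martingale has second moment at most \(\epsilon r^2\), and the drift is at most \(\epsilon r\le r/16\). By Doob's inequality,
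\[
\P(A_i^c\mid\cG_i)\le257\epsilon\le1/2\quad\text{on }\{\tau_i<\sigma'\}.
\]

\emph{Steps that do not end with a large jump.} Let \(D_i\triangleq\sup\{|m_i-a(y)|\colon|y-\X_{\tau_i}|\le r/4\}\). For each \(y\), the identity \(\E[d_i\mid\cG_i]=0\) can be written as
\[
(m_i-a(y))\,\P(A_i\mid\cG_i)=\E[(m_{i+1}-a(y))\1_{A_i}\mid\cG_i]+\E[d_i\1_{A_i^c}\mid\cG_i].
\]
If \(|y-\X_{\tau_i}|\le r/4\), then \eqref{eq: anchor} applies on \(A_i\). Using rational \(y\), the continuity of \(a\) and the Cauchy--Schwarz inequality, we get
\[
D_i^2\le8\,\E[\gamma\1_{A_i}\mid\cG_i]+C\epsilon\,\E[d_i^2\mid\cG_i]\quad\text{on }\{\tau_i<\sigma'\}.
\]
On \(\{\tau_{i-1}<\tau_i=\sigma'\}\), \eqref{eq: anchor} gives \(D_i^2\le\gamma\). On \(\{\tau_i<\sigma'\}\setminus B_i\) we have \(|\X_{\tau_{i+1}}-\X_{\tau_i}|\le r/4\). Comparing both \(m_i\) and \(m_{i+1}\) with \(a(\X_{\tau_i})\) then yields \(|d_i|\le D_i+D_{i+1}\). Consequently,
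\begin{equation}\label{eq: small steps}
\sum_i\E[d_i^2\1_{B_i^c}]\le C\,\E[\gamma]+C\epsilon\,\Sigma.
\end{equation}

\emph{Steps that end with a large jump.} By Lemma~\ref{lem: basic}~(i), on \(B_i\),
\[
d_i=W(\tau_{i+1},\Delta\X_{\tau_{i+1}})+(\M_{\tau_{i+1}-}-m_i).
\]
On \(\{\tau_i\le t<\tau_{i+1}\}\) we have \(\M_t-m_i=\E[d_i\mid\cF_t]\). Moreover, \(K(t,y,\{|z|>r/8\})\le64\,\Phi(t,y,r)\). By compensation and Doob's inequality,
\[
\E[(\M_{\tau_{i+1}-}-m_i)^2\1_{B_i}]\le64\,\E\Big[\int_{\tau_i}^{\tau_{i+1}}(\M_{t-}-m_i)^2\Phi(t,\X_t,r)\,dt\Big]\le256\,\epsilon\,\E[d_i^2].
\]
Since \((p+q)^2\le(1+\epsilon^{1/2})p^2+(1+\epsilon^{-1/2})q^2\), it follows that
\[
\sum_i\E[d_i^2\1_{B_i}]\le(1+\sqrt\epsilon)\,\E[W^2*\nu_{\sigma'}-W^2*\nu_\sigma]+C\sqrt\epsilon\,\Sigma.
\]
Adding \eqref{eq: small steps} finishes the proof.
\end{proof}

We turn to the theorem. Let \(\xi\) have the value function \(V\), fix \(T>s\) and set
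\[
g_r(t)\triangleq\int|V(t,\X_t+z)-V(t,\X_t)|^2\,\mathsf U_r(dz),\qquad G(r)\triangleq\E\Big[\int_s^Tg_r(t)\Psi(\X_t,r)\,dt\Big].
\]
By \eqref{eq: test}, \(\int G\,dw\le\cE<\infty\). As \(w\) has infinite mass near zero,
\begin{equation}\label{eq: liminf}
\liminf_{r\searrow0}G(r)=0.
\end{equation}
Let \(V_r(t,y)\) be the average of \(V(t,\cdot)\) over \(B(y+z_r,r/2)\). It is continuous in \(y\). If \(|y-\X_t|\le r/2\), this ball lies in \(B(\X_t+z_r,r)\), and so
\begin{equation}\label{eq: average}
|V(t,\X_t)-V_r(t,y)|^2\le2^dg_r(t).
\end{equation}
Fix \(\epsilon\) so small that \(1-C\sqrt\epsilon>0\) in Lemma~\ref{lem: window}. For \(\theta\in(0,\epsilon)\), put \(\sigma_0\triangleq s\) and
\[
\sigma_k\triangleq T\wedge\inf\Big\{t\ge s\colon\int_s^t\Psi(\X_a,r)\,da\ge\theta+(k-1)\epsilon\Big\},\qquad k\ge1.
\]
A change of variables gives
\begin{equation}\label{eq: shift}
\frac1\epsilon\int_0^\epsilon\E\Big[\sum_{k\ge1}g_r(\sigma_k)\1_{\{\sigma_k<T\}}\Big]d\theta=\frac{G(r)}\epsilon.
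\end{equation}

\smallskip
\emph{Case (i):} Take \(\xi=f(\X_T)\). If \(K\equiv0\), then \eqref{eq: test} forces \(b\equiv0\), and there is nothing to prove. Otherwise \(\Psi\) is bounded away from zero. Then \(K\) has infinite mass by \eqref{eq: test}, and hence \(\Psi(r)\to\infty\) as \(r\searrow0\).

The times \(\sigma_k\) are deterministic, with gaps at most \(h\triangleq\epsilon/\Psi(r)\). For each \(k\) with \(\sigma_k<T\), we apply Lemma~\ref{lem: window} to \((\sigma_{k-1},\sigma_k)\) with \(a=V_r(\sigma_k,\cdot)\) and \(\gamma=2^dg_r(\sigma_k)\). Summing over \(k\) and averaging over \(\theta\), we obtain, for small \(r\),
\[
(1-C\sqrt\epsilon)\Var(\E[\xi\mid\cF^o_{T-h}])\le(1+\sqrt\epsilon)\,\cE+C2^dG(r)/\epsilon.
\]
Let \(r\searrow0\) along a sequence given by \eqref{eq: liminf}. The variance on the left tends to \(\Var(\xi)\), because \(\xi=f(\X_{T-})\) a.s. Letting \(\epsilon\searrow0\) gives \(\Var(\xi)\le\cE\), and Lemma~\ref{lem: basic} completes the proof.

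\smallskip
\emph{Case (ii):} We may assume that \(s=0\). Take \(\xi\triangleq\int_0^\infty e^{-qt}f(\X_t)dt\) with \(q>0\) and \(f\in C_b(\bR^d)\), and put \(v(y)\triangleq\E_{0,y}[\xi]\). By \eqref{eq: SM} and Fubini's theorem, \(\xi\) has the value function
\[
V(t,y)=\int_0^te^{-qa}f(\X_a)\,da+e^{-qt}v(y).
\]
It is Lipschitz in \(t\), uniformly in \((\omega,y)\). Below, \(C'\) depends only on \(d,q\) and \(f\). By \eqref{eq: average}, Lemma~\ref{lem: window} applies to \((\sigma_{k-1},\sigma_k)\) with
\[
a=V_r(\sigma_{k-1},\cdot),\qquad\gamma=C'\big((\sigma_k-\sigma_{k-1})^2+g_r(\sigma_k)\big)\1_{\{\sigma_{k-1}<\sigma_k\}}.
\]
Let \(h_r\) be the largest length of an interval in \([0,T]\) over which \(\int\Phi(\X_t,r)dt\le\epsilon\). Using \eqref{eq: shift} and \(g_r(T)\le C'e^{-2qT}\), we find
\begin{equation}\label{eq: case two}
(1-C\sqrt\epsilon)\Var(\E[\xi\mid\cF^o_T])\le(1+\sqrt\epsilon)\,\cE+C'\big(G(r)/\epsilon+T\,\E[h_r]+e^{-2qT}\big).
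\end{equation}
As in Case~(i), at each point \(y\) either \(b(y)\) and \(K(y,\cdot)\) both vanish, or \(\Phi(y,r)\to\infty\) as \(r\searrow0\). Since \(\X\) has no intervals of constancy, it a.s.\ spends positive time at points of the second kind during every rational interval. Fatou's lemma now gives \(h_r\to0\) a.s.

In \eqref{eq: case two}, let \(r\searrow0\) along a sequence given by \eqref{eq: liminf}, then \(\epsilon\searrow0\), and then \(T\to\infty\). This shows \(\Var(\xi)\le\cE\), so \(\xi\in\cR\). If \(\xi'\) is orthogonal to \(\cR\), the right-continuous function \(t\mapsto\E[\xi'f(\X_t)]\) therefore has zero Laplace transform and vanishes. Thus \(f(\X_t)\in\cR\) for all \(f\in C_b(\bR^d)\), and by density for all bounded Borel \(f\). Lemma~\ref{lem: basic}~(iii) applies.\qed

\subsection{Proof of Theorem~\ref{theo: counter}}
We prove the homogeneous statement, with a solution of the form
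\begin{equation}\label{eq: system}
d\X^1_t=\beta(\X^1_t,\X^2_t)\,dt+d\Z^1_t,\qquad d\X^2_t=dt+d\Z^2_t,\qquad d\X^i_t=d\Z^i_t\quad(i\ge3).
\end{equation}
Here \(\Z\) has L\'evy measure \(\Pi\) and no Gaussian part, and \(\Z^1,\Z^2\) are the sums of their jumps. This normalization changes \(b\) only by a constant. The first statement of the theorem follows by inserting a noiseless second coordinate and reading it as time.

We call \(\X^2\) the \emph{clock}. While the clock crosses certain intervals, the drift squeezes small cells on the \(x_1\)-axis, runs many smaller copies of the same mechanism inside them, and expands the outcome again. Randomness that is injected at an arbitrarily small scale is thereby carried to scale one. We will keep a strictly increasing function of \(\X^1\) an exact martingale, which gives the Feller property.

Let \(\langle z_1\rangle\in[-1/2,1/2)\) be the representative of \(z_1\) modulo one, and set
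\[
\zeta(z)\triangleq|\langle z_1\rangle|+(|z_2|\wedge\tfrac12),\qquad\eta(\ell)\triangleq\int(\ell\wedge\zeta)\,d\Pi,\qquad\sL_t\triangleq\sum_{a\le t}(\Delta\Z^1_a-\langle\Delta\Z^1_a\rangle).
\]
Then \(\zeta\le1\), \(\int\zeta\,d\Pi<\infty\) and \(\eta(0+)=0\). The process \(\sL\) is integer-valued.

\smallskip
\emph{Step 1: The clock.} Put \(\sR_t\triangleq t+\Z^2_t\). There is a constant \(C_0\) such that
\begin{equation}\label{eq: occupation}
\E\Big[\int_0^1\varphi(\sR_t)\,dt\Big]\le C_0\int\varphi(y)\,dy\quad\text{for all Borel }\varphi\ge0.
\end{equation}
It suffices to prove this for continuous \(\varphi\) with compact support. Let \(\varphi^*<\infty\) be the supremum of the left side over all translates of \(\varphi\). Choose \(a>0\) with \(\int_{|z_2|\le a}|z_2|\,\Pi(dz)\le1/2\). For a primitive \(F\) of \(\varphi\),
\[
\int_0^1\varphi(\sR_t)\,dt=F(\sR_1)-F(0)-\sum_{t\le1}\Delta F(\sR_t).
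\]
Treating the jumps above and below \(a\) separately gives \(\varphi^*\le(1+\Pi(|z_2|>a))\int\varphi+\varphi^*/2\). This proves \eqref{eq: occupation}.

For \(0<a\le\ell\le1/2\), consider the event that \(t/2\le\sR_t\le2t\) for all \(t\le2\ell\) and that \(\sR\) first enters \([a,\infty)\) at the point \(a\). Let \(p(\ell)\) be the supremum over \(a\) of the probability that this event fails. Then \(p(0+)=0\). Indeed, \(\Z^2_t/t\to0\) a.s.\ as \(t\searrow0\) by \cite[Theorem~43.20]{Sato}. Further, by \eqref{eq: occupation}, the expected number of jumps from \([0,a]\) to \((a,\infty)\) up to time one is at most \(C_0\int_0^\ell\Pi(z_2>y)dy\), which tends to zero.

\smallskip
\emph{Step 2: A smoothing measure.} The measure \(\vartheta(dy)\triangleq\Pi(\zeta>|y|)dy\) is finite. Put \(k\triangleq2\vartheta(\bR)+1\) and \(c\triangleq1-\vartheta(\bR)/k\in(1/2,1]\). As in the Pollaczek--Khinchine formula, define the probability measure
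\[
\rho\triangleq c\sum_{n\ge0}(\vartheta/k)^{*n}.
\]
It has a finite first moment. It is the sum of an atom of size \(c\) at zero and an absolutely continuous measure \(\rho'\). Moreover,
\begin{equation}\label{eq: PK}
\vartheta*\rho\le k\rho,\qquad\varpi(\ell)\triangleq\sup_a\rho'([a,a+\ell]+\bZ)\to0\quad\text{as }\ell\searrow0.
\end{equation}
Let \(\cH\) be the set of increasing homeomorphisms \(v\) of \(\bR\) with \(v(\cdot+1)=v+1\). By Fubini's theorem, for \(v\in\cH\), \(a\in\bR\) and \(0<\ell<1\),
\begin{equation}\label{eq: modulus}
\int(v(a+\ell+y)-v(a+y))\,\rho'(dy)\le\varpi(\ell).
\end{equation}

\smallskip
\emph{Step 3: Slots and cells.} Put \(Q\triangleq10^7\) and \(\delta_n\triangleq10^{-n}/2\). Choose positive numbers \(\ell_0\le1/10\) and \(\ell_{n+1}\le\ell_n/(3Q)\) such that, for all \(n\ge0\),
\begin{equation}\label{eq: parameters}
12\,C_0Q^n\eta(\ell_n)\le\frac{\delta_n^2}{200},\qquad\varpi(2\ell_n)\le\frac{\delta_n}{2000},\qquad(Q+1)\,p(3\ell_n)\le\frac1{10}.
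\end{equation}
We construct \(Q^n\) disjoint intervals \([a,a+3\ell_n)\) on the \(x_2\)-axis, called \emph{\(n\)-slots}. Each of them carries a \(1\)-periodic family of disjoint open intervals of length \(\ell_n\) on the \(x_1\)-axis, called its \emph{cells}. We also construct continuous functions \(v_n(x_1,x_2)\) that are smooth on each of finitely many closed horizontal strips covering \(\bR^2\), and that have the following properties:
\begin{enumerate}
\item[(V1)] \(v_n(\cdot,x_2)\in\cH\), \(\partial_1v_n>0\) and \(|\partial_2v_n|\le\partial_1v_n\), where \(\partial_2\) is the right derivative.
\item[(V2)] On each \(n\)-slot, \(v_n\) does not depend on \(x_2\) and \(\partial_1v_n\le\delta_n/\ell_n\), with equality on its cells.
\end{enumerate}
The \(0\)-slot is \([0,3\ell_0)\) and its cells are \((0,\ell_0)+\bZ\). For \(v_0\) we take any smooth function of \(x_1\) alone with these properties.

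Let \(S\) be an \(n\)-slot. In its middle we place a block of \(Q\) adjacent \((n+1)\)-slots. The two remaining parts of \(S\) have lengths between \(\ell_n\) and \(3\ell_n/2\). Let \(\lambda(x_2)\) be continuous, equal to \(10\ell_{n+1}/\ell_n\) on the block, equal to one at the ends of \(S\), and affine on the two remaining parts. Fix a smooth non-decreasing \(\chi\colon[0,1]\to[0,1]\) that is the identity near \(0\) and \(1\) and equals \(1/2\) on \([1/10,9/10]\). For \(x_2\in S\), let \(H(\cdot,x_2)\) be the identity outside the cells of \(S\). On a cell \((a,a+\ell_n)\), let
\[
H(a+\ell_ny,x_2)\triangleq a+\ell_n\big(\lambda(x_2)y+(1-\lambda(x_2))\chi(y)\big).
\]
Define \(v_{n+1}(H(x_1,x_2),x_2)\triangleq v_n(x_1,x_2)\) on the \(n\)-slots and \(v_{n+1}\triangleq v_n\) elsewhere. As \(|\partial_2H|\le1\) and \(\partial_1H\ge\lambda\), property (V1) is preserved, and
\begin{equation}\label{eq: slope}
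\partial_1v_{n+1}\le\delta_n/(\lambda(x_2)\ell_n)\quad\text{for }x_2\in S.
\end{equation}
Let \(I\) be a cell of \(S\) with midpoint \(x_I\). On the block, \eqref{eq: slope} is an equality for \(|x_1-x_I|\le4\ell_{n+1}\). For \(|j|\le7\), let \(I_j\) be the open interval of length \(\ell_{n+1}\) with midpoint \(x_I+j\ell_{n+1}/2\). The slots of the block carry alternately all \(I_j\) with even \(j\) and all \(I_j\) with odd \(j\), where \(I\) runs through the cells of \(S\). This gives (V2).

We have \(|v_{n+1}-v_n|\le\delta_n\), and the inverses in \(x_1\) differ by at most \(\ell_n\). Hence
\[
u_n(x_1,x_2)\triangleq\int v_n(x_1+y,x_2)\,\rho(dy)
\]
converges uniformly to a continuous function \(u_\infty\) with \(u_\infty(\cdot,x_2)\in\cH\). None of these functions depends on \(x_2\) outside \([0,3\ell_0]\). By compactness, the maps \(u_n(\cdot,x_2)\) and their inverses are uniformly equicontinuous in \(n\) and \(x_2\).

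For a cell \(I\) of an \(n\)-slot \(S\), put \(y_I\triangleq u_n(x_I,x_2)\) with \(x_2\in S\), and
\[
J_I\triangleq(y_I-0.3\,c\delta_n,\ y_I+0.3\,c\delta_n).
\]
On the block, \(v_{n+1}(x_{I_j},x_2)=v_n(x_I,x_2)+j\delta_n/20\). Since \(H\) moves points by at most \(\ell_n\), \eqref{eq: modulus} yields
\[
|y_{I_j}-y_I-jc\delta_n/20|\le\varpi(2\ell_n)\le c\delta_n/1000.
\]
Thus each \(y\in J_I\) is within \(0.026\,c\delta_n\) of some \(y_{I_j}\), while \(J_{I_j}\) has radius \(0.03\,c\delta_n\). We record this as follows:
\begin{equation}\label{eq: cover}
\text{for every }y\in J_I\text{ there is a }j\text{ with }\operatorname{dist}(y,\bR\setminus J_{I_j})\ge\delta_n/500.
\end{equation}

\smallskip
\emph{Step 4: The drift.} Write \(\Delta_zu(x)\triangleq u(x_1+\langle z_1\rangle,x_2+z_2)-u(x_1,x_2)\). By (V1), and because all maps \(H\) move points only within the cells of the \(0\)-slot,
\[
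u_N(x_1-\zeta(z),x_2)\le u_N(x_1+\langle z_1\rangle,x_2+z_2)\le u_N(x_1+\zeta(z),x_2).
\]
Together with \eqref{eq: PK}, this gives
\[
\int|\Delta_zu_N(x)|\,\Pi(dz)\le\int\partial_1u_N(x_1+y,x_2)\,\vartheta(dy)\le k\,\partial_1u_N(x).
\]
Therefore,
\[
\beta_N\triangleq-\Big(\partial_2u_N+\int\Delta_zu_N\,\Pi(dz)\Big)\Big/\partial_1u_N\qquad\text{satisfies}\qquad|\beta_N|\le1+k.
\]
For fixed \(N\), the function \(\beta_N\) is periodic and Lipschitz in \(x_1\), uniformly in \(x_2\).

Let \(\mathscr C\) be the intersection over \(n\) of the unions of the closed \(n\)-slots. It is Lebesgue null, as \(Q^n\ell_n\to0\). If \(x_2\notin\mathscr C\), then the \(u_N\) eventually coincide on a strip around \(\bR\times\{x_2\}\). The jumps that leave this strip have finite \(\Pi\)-measure. Hence \(\beta_N(\cdot,x_2)\) converges uniformly to a continuous periodic function \(\beta(\cdot,x_2)\). For \(x_2\in\mathscr C\) we set \(\beta\triangleq0\).

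Next, put
\[
\Gamma_N(x_2)\triangleq\int\big(1\wedge(\zeta\,\|\partial_1v_N(\cdot,x_2)\|_\infty)\big)^2d\Pi,
\]
so that \(\int|\Delta_zu_N(x)|^2\Pi(dz)\le\Gamma_N(x_2)\). On either outer part of an \(i\)-slot with \(i<N\), we use \eqref{eq: slope} and substitute \(a=\lambda(x_2)\ell_i\). The integral of \(\Gamma_N\) over this part is then at most
\[
3\int\!\!\int_0^{\ell_i}(1\wedge\zeta^2/a^2)\,da\,d\Pi\le6\eta(\ell_i).
\]
By (V2), its integral over an \(N\)-slot is at most \(3\eta(\ell_N)\). So, by \eqref{eq: parameters}, every \(n\)-slot \(S\) with \(n\le N\) satisfies
\begin{equation}\label{eq: energy}
C_0\int_S\Gamma_N(x_2)\,dx_2\le12\,C_0\sum_{i\ge n}Q^{i-n}\eta(\ell_i)\le\frac{\delta_n^2}{100}.
\end{equation}

\smallskip
\emph{Step 5: The approximating processes.} Fix \(N\). Let \(\X\) solve \eqref{eq: system} with \(\beta_N\) in place of \(\beta\), and with additional \emph{kicks} at the times of an independent Poisson process of rate \(1/\ell_N\). A kick has an effect only if \(\X^2\) lies in an \(N\)-slot and \(\X^1\) in one of its cells. In that case \(\X^1\) moves to one of the two endpoints of the cell, with the probabilities that preserve the mean of \(u_N\). This is a balayage as in \cite{CW}. The process \(\X\) is strong Markov. By the definition of \(\beta_N\) and the change of variables formula,
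\[
\Y\triangleq u_N(\X^1,\X^2)-\sL
\]
is a square-integrable martingale. (The formula applies by mollification: \(u_N\) is Lipschitz, and it is smooth off finitely many lines on which the process spends no time.) At a jump \(z\) of \(\Z\), the jump of \(\Y\) is \(\Delta_zu_N(\X_-)\). At a kick it is at most \(\delta_N\) in size.

For a slot \(S\), let \(\sigma_S\triangleq1\wedge\inf\{t\colon\X^2_t\notin S\}\).

\begin{lemma}\label{lem: exit}
Let \(I\) be a cell of an \(n\)-slot \(S\), where \(n\le N\). If \(\X^2_0\) is the left endpoint of \(S\), then, for any value of \(\X^1_0\),
\[
\P(\Y_t\notin J_I\text{ for some }t\le\sigma_S)\ge1/2.
\]
\end{lemma}

\begin{proof}
We use downward induction on \(n\). By periodicity, the statement is unaffected by adding an integer to \(\Y\).

Let \(n=N\). With probability at least \(0.9\,(1-e^{-1})>1/2\), the clock stays in \(S\) up to time \(\ell_N\) and a Poisson time occurs by then. Right after it, \(\X^1-\sL\notin I\). As \(\partial_1u_N\ge c\,\partial_1v_N\), the image of \(I\) under \(u_N\) contains \(J_I\). Hence \(\Y\notin J_I\) at this time.

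Now let \(n<N\). We may assume that \(\Y_0\in J_I\). Let \(r_0<\dots<r_Q\) be the endpoints of the \((n+1)\)-slots in \(S\), and let \(T_i\) be the entrance time of \(\X^2\) into \([r_i,\infty)\). Let \(\sigma\) be the minimum of \(\sigma_S\), the exit time of \(\Y\) from \(J_I\), and the first \(T_i\) with \(\X^2_{T_i}\ne r_i\). By \eqref{eq: occupation} and \eqref{eq: energy},
\begin{equation}\label{eq: stopped}
\E[(\Y_\sigma-\Y_0)^2]\le2(0.6\,\delta_n)^2+2\,\E[(\Delta\Y_\sigma)^2]\le0.72\,\delta_n^2+2\Big(\frac{\delta_n^2}{100}+\delta_N^2\Big)\le\delta_n^2.
\end{equation}
Fix an even \(i<Q\). On \(\{T_i<\sigma\}\), choose \(I_j\) according to \eqref{eq: cover} with \(y=\Y_{T_i}\). It is a cell of the slot \([r_{i'},r_{i'+1})\) for some \(i'\in\{i,i+1\}\). On \(\{T_{i'}<\sigma\}\) we apply the strong Markov property and the induction hypothesis. With conditional probability at least \(1/2\), \(\Y\) lies outside \(J_{I_j}\) at some time in \([T_{i'},T_{i'+1}]\). Therefore,
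\[
\tfrac12\P(T_i<\sigma)\le\P(T_i<\sigma\le T_{i+2})+\P\Big(\sup_{T_i\wedge\sigma\le t\le T_{i+2}\wedge\sigma}|\Y_t-\Y_{T_i\wedge\sigma}|\ge\frac{\delta_n}{500}\Big).
\]
Sum over the even \(i\), and use Doob's inequality and \eqref{eq: stopped}. This gives \(\frac Q4\P(T_Q<\sigma)\le1+500^2\), so \(\P(\sigma\le T_Q)\ge3/4\). By \eqref{eq: parameters}, with probability at least \(9/10\) we have \(T_Q<\sigma_S\) and \(\X^2_{T_i}=r_i\) for all \(i\). On the intersection of these two events, \(\Y_\sigma\notin J_I\).
\end{proof}

Let \(S\) be the \(0\)-slot and start at \(x^*\triangleq(\ell_0/2,0,\dots,0)\). Then \(\Y_0\) is the midpoint of \(J_{(0,\ell_0)}\). Lemma~\ref{lem: exit} and Doob's inequality yield, for every \(N\),
\begin{equation}\label{eq: lower}
\E[(\Y_{\sigma_S}-\Y_0)^2]\ge\tfrac12(0.15\,\delta_0)^2=\tfrac9{800}\,\delta_0^2.
\end{equation}

\smallskip
\emph{Step 6: The limit.} Let \(\P^N_x\) be the law of the process from Step~5. The expected total size of the kicks up to time \(t\) is at most \(t\). By \eqref{eq: occupation}, it is also at most \(3C_0\lceil t\rceil Q^N\ell_N\), which tends to zero. The drifts are uniformly bounded, so \((\P^N_x)_N\) is tight.

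We claim that the maps \(x\mapsto\P^N_x\) are uniformly equicontinuous for the Prokhorov metric. For the coordinates \(x_i\) with \(i\ge3\) this is clear. For \(x_1\), we use the coupling argument for one-dimensional martingales from \cite{Hobson,Lowther}. Drive two copies by the same \(\Z\) and the same Poisson times, and generate their kicks monotonically from the same uniform variables. Then their order is preserved, so the difference of the two processes \(\Y\) is a non-negative martingale. The maximal inequality and the equicontinuity from Step~3 give the claim for \(x_1\). For \(x_2\), note that the clock hits \(x_2+a\) within time \(2a\) with probability at least \(1-p(a)\). The displacement during this time is small in probability, uniformly in \(N\) and \(x\). The strong Markov property reduces the claim to the previous cases and a small shift of time.

By the Arzel\`a--Ascoli theorem, \(\P^N_x\to\P_x\) along a subsequence, locally uniformly in \(x\). The limit is continuous in \(x\) and has no fixed times of discontinuity. Because the convergence is locally uniform, it inherits the Markov property. It is therefore a homogeneous Feller family.

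Fix \(x\), and let \(\A^N\) be the integral of \(\beta_N\) along the \(N\)-th process. Along a further subsequence, \((\Z,\A^N)\) converges in law to some \((\Z,\A)\). The first marginal is fixed. So expectations converge for all bounded functionals that are Borel in the first variable and continuous in the second \cite{JM}. In the limit, \(\Z\) is a L\'evy process for the filtration of \((\Z,\A)\), and \(\X^1=x_1+\Z^1+\A\). By \eqref{eq: occupation}, the clock spends no time in \(\mathscr C\). The convergence from Step~4 thus gives \(\A=\int_0^\cdot\beta(\X^1_t,\X^2_t)dt\). Hence \(\P_x\) solves \eqref{eq: system}, and \(\Z\) and \(\A\) are adapted to \(\X\).

Finally, take \(x=x^*\). The martingales from Step~5 have uniformly bounded fourth moments on bounded time intervals. Indeed, this holds for \(\Z^1-\sL\), for \(\A^N\) and for the total size of the kicks. Consequently, \(\Y\triangleq u_\infty(\X^1,\X^2)-\sL\) is a square-integrable \(\P_{x^*}\)-martingale. It satisfies \eqref{eq: lower}, because \(\sigma_S\) is a function of \(\Z\). Since \(u_\infty\) is continuous, \(\Delta\Y_t=\Delta_{\Delta\Z_t}u_\infty(\X_{t-})\). By \eqref{eq: occupation}, \eqref{eq: energy} and Fatou's lemma,
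\[
\E\Big[\sum_{t\le\sigma_S}(\Delta\Y_t)^2\Big]\le\tfrac8{800}\,\delta_0^2<\E[(\Y_{\sigma_S}-\Y_0)^2].
\]
So the continuous martingale part of \(\Y\) is not constant.\qed

\subsection{Proof of Theorem~\ref{theo: main}}
The implications (b) \(\Longrightarrow\) (a) \(\Longrightarrow\) (c) are clear. Theorem~\ref{theo: counter} gives (c) \(\Longrightarrow\) (d), including the homogeneous version for \(d\ge2\). It remains to deduce \eqref{eq: test} from (d). For \(r\in(0,1]\), set
\[
\Lambda(r)\triangleq1+\int_{|z|\le1}|z|\Big(1\wedge\frac{|z|}r\Big)\Pi(dz).
\]
For \(\Pi\)-admissible coefficients, \(\Phi(t,x,r)\le C\Lambda(r)/r\) with a constant \(C\). We claim that
\begin{equation}\label{eq: Dini}
\int_{|z|\le1}\frac{|z|}{\Lambda(|z|)}\,\Pi(dz)=\infty.
\end{equation}
Suppose not, and choose \(r_0>0\) such that the integral over \(\{|z|\le r_0\}\) is at most \(1/2\). As \(\Lambda\) is non-increasing and \(r\Lambda(r)\) is non-decreasing, \((1\wedge|z|/r)\Lambda(|z|)\le\Lambda(r)\). Thus
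\[
\Lambda(r)\le1+\int_{r_0<|z|\le1}|z|\,\Pi(dz)+\frac{\Lambda(r)}2.
\]
So \(\Lambda\) is bounded, which contradicts (d). This proves \eqref{eq: Dini}.

Take \(j\) right-continuous, \(z_r=0\) and \(m(dr)\triangleq-\operatorname{vol}(B(0,r))\,dj(r)\) on \((0,1]\). The measure \(\int\mathsf U_r\,m(dr)\) has the density \((j(|z|)-j(1))\1_{\{|z|<1\}}\). Hence it is dominated by \(\Pi\) and differs from \(\Pi\) by a finite measure. As \(r/\Lambda(r)\) is non-decreasing, \eqref{eq: Dini} shows that \(r\Lambda(r)^{-1}m(dr)\) has infinite mass. A small multiple of this measure can serve as \(w\) in Theorem~\ref{theo: criterion}~(i).\qed

\subsection{Proof of Theorem~\ref{theo: line}}
We know that (b) implies (a). So does (c), because L\'evy processes have the RP \cite[Theorem~III.4.34]{JS}. Theorem~\ref{theo: counter} gives (a) \(\Longrightarrow\) (d). We now assume (d) and prove (b) and (c). Fix a strong Markov solution, times \(s<T\) and a bounded non-decreasing \(f\). We use the notation of Section~\ref{sec: red} with \(\xi=f(\X_T)\).

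\smallskip
\emph{Step 1: Monotonicity.} For \(x\le x'\), we couple \(\X\sim\P_{s,x}\) and \(\X'\sim\P_{s,x'}\) as in \cite{YW}: they have the same noise \(\Z\) and are conditionally independent given \(\Z\). The martingales \(\M\) and \(\M'\) of the two copies remain martingales in the joint filtration. To see this, let \(F\) and \(F'\) be bounded functionals of \(\X\) and \(\X'\) up to time \(t\). Then \(\E[F'\mid\Z]\) depends only on \(\Z\) up to time \(t\), and so
\[
\E[(\xi-\M_t)FF']=\E\big[(\xi-\M_t)F\,\E[F'\mid\Z]\big]=0.
\]
The process \(\X'-\X\) is continuous. If \(x<x'\), its first zero \(\tau>s\) is therefore predictable. By Lemma~\ref{lem: basic}~(i), \((\M'-\M)_{(\tau\wedge T)-}\) vanishes on \(\{\tau\le T\}\), and it equals \(f(\X'_{T-})-f(\X_{T-})\ge0\) otherwise. Its expectation is \(u(s,x')-u(s,x)\). As \(s\) was arbitrary, \(u(t,\cdot)\) is non-decreasing for every \(t\le T\).

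\smallskip
\emph{Step 2: Extremality.} Under \(\P_{s,x}\), put \(\N_t\triangleq\M_t-\E[\xi]-W*(\mu-\nu)_t\) for \(t\ge s\), and \(\N_t\triangleq0\) for \(t<s\). Set \(n(t)\triangleq\E[\N_t^2]\). By Lemma~\ref{lem: basic}~(ii), each \(\N_t\) is orthogonal to \(\cR\).

Fix \(B>\sup|b|\) and \(z\ne0\) such that \(h\triangleq|z|/(2B)<T-s\). For \(t\in(s,T)\), let \(t'\triangleq(t-h)\vee s\) and
\[
\xi'\triangleq u(t,\X_{t'}+\Z_t-\Z_{t'}+z/2).
\]
The spatial argument lies between \(\X_t\) and \(\X_t+z\). For all but countably many \(t\) we have \(\M_t=\M_{t-}=u(t,\X_t)\) a.s. For these \(t\), Step~1 gives \(|\M_t-\xi'|\le|W(t,z)|\) a.s.

By the RP of the L\'evy process \(\Z\), the variable \(\xi'-\E[\xi'\mid\cF_{t'}]\) lies in \(\cR\). If \(t'=s\), then \(\E[\xi'\mid\cF_{t'}]\) is constant. In either case, \(\N_t-\N_{t-h}\) is orthogonal to \(\xi'\). Hence
\[
n(t)-n(t-h)=\E[(\N_t-\N_{t-h})^2]=\E[(\N_t-\N_{t-h})(\M_t-\xi')],
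\]
and the Cauchy--Schwarz inequality yields \(n(t)-n(t-h)\le\E[W(t,z)^2]\). Integrating over \(t\in(s,T)\), we obtain
\[
\frac{|z|}{2B}\,n(T-h)\le\int_{T-h}^Tn(t)\,dt\le\int_s^T\E[W(t,z)^2]\,dt.
\]
For \(t_0\in(s,T)\), integration in \(z\) gives
\[
n(t_0)\int_{|z|\le2B(T-t_0)}|z|\,\Pi(dz)\le2B\,\cE<\infty.
\]
By (d), \(n(t_0)=0\). Since \(\M_{T-}=f(\X_{T-})=\xi\) a.s., we conclude that \(\xi\in\cR\). Bounded monotone functions span a dense subspace of \(L^2\) of the law of \(\X_T\). So (b) follows from Lemma~\ref{lem: basic}~(iii).

\smallskip
\emph{Step 3: Strong solvability.} Take \(x=x'\) in Step~1, and let \(f\) be strictly increasing. By Step~2 and Lemma~\ref{lem: basic}~(i), \(\M_t=u(t,\X_t)\) and \(\M'_t=u(t,\X'_t)\) for all \(t\in[s,T]\). Moreover, \(\Y\triangleq\M'-\M\) is a bounded purely discontinuous martingale with \(\Y_s=0\). Its local time vanishes, and so Tanaka's formula reads
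\begin{equation}\label{eq: Tanaka}
\E[\Y_T^+]=\E\Big[\sum_{s<t\le T}\big(\1_{\{\Y_{t-}>0\}}\Y_t^-+\1_{\{\Y_{t-}\le0\}}\Y_t^+\big)\Big].
\end{equation}
If \(\Y_t>0\), then \(\X'_t>\X_t\). By continuity of the difference, \(\X'>\X\) on \([a,t]\) for some rational \(a\in(s,t)\). On \(\{\X'_a>\X_a\}\), the process \(\Y\) is a non-negative martingale from time \(a\) until \(T\) or the next zero of \(\X'-\X\). Such a martingale stays at zero once its left limit has vanished. Hence, a.s., \(\Y_t>0\) implies \(\Y_{t-}>0\). By symmetry, \(\Y_t<0\) implies \(\Y_{t-}<0\).

The right side of \eqref{eq: Tanaka} is therefore zero. It follows that \(\Y_T=0\), i.e., \(\X_T=\X'_T\) a.s. By conditional independence, \(\X_T\) is a.s.\ a function of \(\Z\). Since the increments of \(\Z\) after \(T\) are independent of \(\cF_T\), it is a function of \(\Z\) up to time \(T\). This proves (c).\qed

\end{document}
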